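\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\wN}{\widehat{N}}
\newcommand{\wG}{\widehat{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Transgression for Lie group extensions]{Transgression for extensions of infinite-dimensional Lie groups}
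\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\to N\to G\to H\to 1$ be an extension of locally convex Lie groups and $A$ a smooth $G$-module. Mickelsson and Wagner constructed a transgression from degree two to degree three in locally smooth cohomology when $N$ is connected and $\rH^1_s(N,A)$ vanishes. We give the complete obstruction to prolonging an abelian extension of $N$ to $G$, with no assumption on the groups or the module. We also construct a Hochschild--Serre spectral sequence for locally smooth cohomology. If $N$ and $H$ are $(n-2)$-connected and the cohomology of $N$ in degrees $1,\dots,n-1$ vanishes in smooth families, we obtain a transgression $\rH^n_s(N,A)^{[G]}\to \rH^{n+1}_s(H,A^N)$ and a five-term exact sequence. The condition on $H$ is necessary for every $n$. In particular, the classical form of the spectral sequence fails over every $H$ that is not weakly contractible.
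\end{abstract}

\maketitle

\section{Introduction}

A gerbe over a Lie group $H$ is often given by a presentation $H=G/N$ together with an abelian extension $1\to A\to\wN\to N\to1$. For compact $H$ one can take for $G$ a group of paths and for $\wN$ a central extension of the loop group. In gauge theory $N$ is a gauge group and $\wN$ records an anomaly. In such situations one asks whether $\wN$ can be prolonged to an extension of $G$, and how the obstruction appears in the locally smooth cohomology $\rH_s$ of $H$.

Let $A$ be a smooth $G$-module. Mickelsson and Wagner \cite[Theorems 4.6 and 4.7]{MW} used crossed modules to define a transgression
\[
\tau:\rH^2_s(N,A)^{[G]}\longrightarrow \rH^3_s(H,A^N)
\]
on the smoothly invariant classes. They assume that $N$ is connected, that $A^N$ is a split Lie subgroup of $A$, and that $\rH^1_s(N,A)=0$. If $H$ is connected as well, the kernel of $\tau$ consists of the extensions that can be prolonged. These assumptions exclude, for instance, the gerbes over tori discussed in the same paper.

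Our first aim is to remove all four assumptions (cf.\ Theorem \ref{prolong}). We regard the first cohomology of $N$ as a sheaf $\cH^1$, which remembers smooth families of classes. A smoothly invariant extension then has a primary obstruction in the second cohomology of $H$ with values in $\cH^1$. If this vanishes, it has a transgression in a quotient of the third cohomology of $H$ with values in $A^N$. These are the only obstructions, and for connected $H$ both are locally smooth classes. Families cannot be avoided: the vanishing of $\cH^1$ is used tacitly in \cite{MW}, and it does not follow from $\rH^1_s(N,A)=0$ (cf.\ Section \ref{families}).

Our second aim is to pass from degree two to every degree $n\ge2$. Suppose that $N$ and $H$ are $(n-2)$-connected and that $\rH^q_s(N,A)$ vanishes in smooth families for $0<q<n$. We obtain an exact sequence
\begin{multline*}
0\to \rH^n_s(H,A^N)\to \rH^n_s(G,A)\to \rH^n_s(N,A)^{[G]}\\
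\xrightarrow{\ \tau\ }\rH^{n+1}_s(H,A^N)\to \rH^{n+1}_s(G,A),
\end{multline*}
in which $\tau$ is the map of \cite{MW} when $n=2$ (cf.\ Theorem \ref{main}). For arbitrary $N$ the sequence holds with a different middle term, which we describe. No completeness or paracompactness is required.

The statement one would most like to have is a spectral sequence
\begin{equation}\label{naive}
\rH^p_s(H,\rH^q_s(N,A))\Longrightarrow \rH^{p+q}_s(G,A),
\end{equation}
which would make connectivity irrelevant. We show that this is false. A spectral sequence does exist for every extension, but its second page also involves the cohomology of $N$ as an abstract group (cf.\ Proposition \ref{ss}). For \emph{every} $H$ that is not $(n-2)$-connected this additional term makes the conclusion of Theorem \ref{main} fail for some extension with contractible $N$ (cf.\ Theorem \ref{sharp}). Thus the hypothesis on $H$ is exactly the right one. We make no such claim for the hypothesis on $N$.

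For abstract groups the spectral sequence is due to Hochschild and Serre \cite{HS}. Huebschmann \cite{Hu1,Hu2} described its low differentials by automorphism groups and crossed modules, and Proposition \ref{aut} is a smooth version of his description of $d_2$. For Lie groups, Neeb \cite[Appendix D]{Ne04} proved an inflation--restriction sequence in low degrees. When group cohomology is defined by sheaves, the spectral sequence is formal; see Flach \cite{Fl} for topological groups. The difficulty lies in returning to cochains. Comparison theorems in all degrees are stated in \cite{FW,WW}, but we cannot use them, because they fail for the circle group in degree three (cf.\ Remark \ref{circle}). We prove instead a comparison in a range of degrees, based on an idea of van Est \cite{vE}.

The paper is organized as follows. Section 2 fixes notation, and Section 3 compares sheaf cohomology with locally smooth cohomology. Section 4 solves the prolongation problem. Section 5 contains the spectral sequence and the transgression in arbitrary degree. Section 6 shows that the hypotheses on $H$ and on families are needed, and treats the case of a torus. The Appendix proves a lemma on cochains near the identity.

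\section{Preliminaries and notations}

Manifolds and Lie groups are modelled on locally convex spaces, as in \cite{Ne04}. Throughout,
\begin{equation}\label{ext}
1\longrightarrow N\longrightarrow G\xrightarrow{\ \pi\ }H\longrightarrow1
\end{equation}
is an \emph{extension of Lie groups}, that is, an exact sequence which is a smooth principal $N$-bundle. We fix a section $\sigma$ of $\pi$ which is smooth near $1$ and satisfies $\sigma(1)=1$. A \emph{smooth $G$-module} is an abelian Lie group $A$ with a smooth action of $G$ by automorphisms. We write $\Ext(G,A)$ for the group of equivalence classes of Lie group extensions of $G$ by this module, and $G_d$ for the abstract group underlying $G$. Since $\pi_1(G)$ is abelian, $G$ is $k$-connected if and only if its reduced singular homology $\widetilde\rH_i(G)$ vanishes for $i\le k$. Every group is $(-1)$-connected.

We use sheaves on the category of manifolds of cardinality below a fixed large bound, with open covers as coverings. A \emph{germ} $\xi=(X,x)$ is a pointed manifold, and $M_\xi$ is the stalk of the sheaf $M$ at $x$. Exactness is tested on stalks. We identify a manifold $Z$ with the sheaf $C^\infty(-,Z)$, so that $Z_\xi$ is the set of germs at $x$ of smooth maps $X\to Z$. The point is denoted by $*$.

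A \emph{$G$-sheaf} is a sheaf $M$ of abelian groups with actions of $C^\infty(X,G)$ on $M(X)$ that are natural in $X$. A $G_d$-module $B$ gives the $G$-sheaf $B^\sharp(X):=\Map(X,B)$ of all maps. The functor $B\mapsto B^\sharp$ is exact and right adjoint to the exact functor $M\mapsto M_*$. We call $M$ \emph{concrete} if $M\to (M_*)^\sharp$ is injective. Smooth modules and their subsheaves are concrete.

Let $M^N$ be the sheaf of those sections whose pull-backs are fixed by all smooth maps into $N$. It is an $H$-sheaf, because $\pi$ has smooth local sections. For a smooth module $A$ it consists of the smooth maps into $A$ with $N$-fixed values. Hence it is the usual Lie group $A^N$ whenever the latter is a split Lie subgroup.

Choose a divisible group $B_\eta$ for each germ $\eta$ and put
\[
J(Z):=\prod_\eta\Map(Z_\eta,B_\eta),\qquad I(Z):=J(G\times Z).
\]
An element $g\in C^\infty(Z,G)$ acts on $I(Z)$ by pull-back along $(l,z)\mapsto(g(z)^{-1}l,z)$. We have
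\[
\Hom_G(M,I)=\Hom(M,J)=\prod_\eta\Hom(M_\eta,B_\eta),
\]
where $\phi:M\to J$ corresponds to $m\mapsto\phi(l^{-1}.m)$. So $I$ is injective, and every $G$-sheaf embeds in a sheaf of this form. We call such sheaves \emph{standard}. Since $G_\eta$ is a free $N_\eta$-set, a standard $G$-sheaf is also a standard $N$-sheaf.

We write $\cH^q(N,M)$ for the right derived functors of $M\mapsto M^N$ and put $\rH^q_\sh(N,M):=\cH^q(N,M)_*$. By the last remark they may be computed with $G$-sheaves or with $N$-sheaves. The functor $M\mapsto M^N$ is right adjoint to the exact inflation functor, so it preserves injectives. Grothendieck's spectral sequence therefore reads
\begin{equation}\label{groth}
\rH^p_\sh(H,\cH^q(N,M))\Longrightarrow\rH^{p+q}_\sh(G,M).
\end{equation}

Next we define three kinds of cochains. Let $\xi=(X,x)$ be a germ and let $V$ run through the open neighbourhoods of $x$.
\begin{itemize}
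\item $C^p_g(G,M)_\xi$ is the stalk of $M$ at $(x,1)\in X\times G^p$.
\item $C^p_s(G,M)_\xi$ consists of pairs of an element of $C^p_g(G,M)_\xi$ and a map $V\times G^p\to M_*$ which has the same values near $(x,1)$. Pairs that agree after shrinking $V$ are identified.
\item For a $G_d$-module $B$, the group $C^p_0(G,B)$ consists of the maps $G^p\to B$ that vanish near $1$.
\end{itemize}
With the usual differential these are complexes, and they are exact functors of the coefficients. They fit into the exact sequence
\begin{equation}\label{three}
0\to\colim_V C_0(G,\Map(V,M_*))\to C_s(G,M)_\xi\to C_g(G,M)_\xi\to0 .
\end{equation}
We denote their cohomology by $\cH^p_g(G,M)_\xi$, $\cH^p_s(G,M)_\xi$ and $\rH^p_0(G,B)$. For $\xi=*$ we drop $\xi$ and write $\rH^p_g$ and $\rH^p_s$. For a smooth module $A$, the group $\rH^p_s(G,A)$ is the \emph{locally smooth cohomology} of \cite{Ne04,MW}. The equation $\cH^q_s(N,A)=0$ refers to all germs. It says that every locally smooth family of $q$-cocycles is, near the base point, the coboundary of a locally smooth family.

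All these complexes come from cosimplicial groups, so we may pass freely between normalized and unnormalized cochains. We also use homogeneous cochains. For two maps $r,r'$, the \emph{prism operator}
\[
F\longmapsto\sum_i(-1)^iF(r(g_0),\dots,r(g_i),r'(g_i),\dots,r'(g_q))
\]
is a homotopy between the pull-backs along $r$ and $r'$.

Finally, $G$ acts on $C_s(N,A)$ by conjugation. As in \cite[Definition 3.5]{MW}, a class $[f]\in\rH^n_s(N,A)$ is \emph{smoothly invariant} if $g.f-f=d\theta(g)$ for all $g\in G$, where $\theta(g)\in C^{n-1}_s(N,A)$ and $\theta:G\times N^{n-1}\to A$ is smooth near the identity. These classes form the group $\rH^n_s(N,A)^{[G]}$.

\section{On local and global cochains}

Let $M$ be a $G$-sheaf and $M\to I^\bullet$ an injective resolution. In the diagram
\[
\bigl((I^\bullet)^G\bigr)_\xi\longrightarrow\Tot C_s(G,I^\bullet)_\xi\longleftarrow C_s(G,M)_\xi
\]
the second arrow is a quasi-isomorphism, because $C^p_s(G,-)_\xi$ is exact. We obtain a morphism of $\delta$-functors
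\[
\kappa^q:\cH^q(G,M)_\xi\longrightarrow\cH^q_s(G,M)_\xi .
\]
In this section we determine a range in which it is bijective. The following lemma is proved in the Appendix.

\begin{lemma}\label{vanest}
Let $B$ be a $G_d$-module and $S_\bullet(G)$ the singular chain complex of $G$, on which $G$ acts by left translations.
\begin{itemize}
\item[(a)] The group $\rH^p_g(G,B^\sharp)$ is naturally isomorphic to the $p$-th cohomology of $\Hom_{G_d}(S_\bullet(G),B)$.
\item[(b)] If $G$ is $k$-connected, $k\ge-1$, then $\rH^p_0(G,B)=0$ for $p\le k+1$, and
$\rH^{k+2}_0(G,B)\cong\Hom_{G_d}(\widetilde\rH_{k+1}(G),B)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{acyclic}
Let $G$ be $k$-connected, $k\ge0$, and let $I$ be standard. Then $\cH^q_s(G,I)_\xi=0$ for $1\le q\le k$ and all $\xi$. Moreover, $\rH^{k+1}_s(G,I)=0$.
\end{lemma}

\begin{proof}
For an open identity neighbourhood $U$, let $\Delta^q_U\subseteq G^{q+1}$ be the open set of tuples $(l_0,\dots,l_q)$ with $l_i^{-1}l_j\in U$ for all $i,j$. The substitution $l_i=l^{-1}g_1\cdots g_i$ identifies $C_g(G,I)_\xi$ with $\colim_{U,V}J(V\times\Delta^\bullet_U)$, where the differential is the alternating sum of omissions.

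The set $(\Delta_U^q)_\eta$ consists of all tuples in $G_\eta$ whose values at the base point lie in $\Delta^q_U$. Apply the prism operator to the identity of $G_\eta$ and the map which replaces a germ by its value. It shows that restriction to constant germs,
\[
J(V\times\Delta_U^\bullet)\longrightarrow\Map(\Delta^\bullet_U,J(V)),
\]
is a homotopy equivalence. The colimit over $U$ of the target is $C_g(G,W_V^\sharp)$ for the coinduced module $W_V:=\Map(G,J(V))$. By Lemma \ref{vanest}(a), its cohomology is the singular cohomology of $G$ with values in $J(V)$. This vanishes in degrees $1,\dots,k$. The first claim now follows from \eqref{three} and Lemma \ref{vanest}(b).

For $\xi=*$ the above equivalence is induced by a morphism $I\to W_*^\sharp$. By \eqref{three} and Lemma \ref{vanest}(b), the map
\[
\rH^{k+1}_s(G,I)\to\rH^{k+1}_g(G,I)\cong\rH^{k+1}_g(G,W_*^\sharp)
\]
is injective. It factors through $\rH^{k+1}_s(G,W_*^\sharp)=\rH^{k+1}(G_d,W_*)=0$.
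\end{proof}

\begin{theorem}\label{compare}
Let $G$ be $k$-connected, $k\ge0$, let $M$ be a $G$-sheaf and $\xi$ a germ. Put $m:=k+\varepsilon+\varepsilon'$, where $\varepsilon=1$ if $\xi=*$, $\varepsilon'=1$ if $M$ is concrete, and each is $0$ otherwise. Then $\kappa^q$ is bijective for $q\le m$ and injective for $q=m+1$.
\end{theorem}

\begin{proof}
A $0$-cocycle is fixed by all smooth maps into some identity neighbourhood. Since $G$ is connected, it is fixed by all smooth maps into $G$. Thus $\kappa^0$ is bijective. Lemma \ref{acyclic} and dimension shifting prove the assertion for all $M$ with $k+\varepsilon$ in place of $m$.

Let $B\to W^\bullet$ be an injective resolution of $G_d$-modules. Then $(W^\bullet)^\sharp$ is an injective resolution of $B^\sharp$. The complex
\[
C_s(G,(W^j)^\sharp)_\xi=\colim_VC(G_d,\Map(V,W^j))
\]
has no higher cohomology, since $\Map(V,W^j)$ is injective. So $\kappa$ is bijective for $B^\sharp$ in all degrees. For concrete $M$, apply the five lemma to the long exact sequences of
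$0\to M\to(M_*)^\sharp\to(M_*)^\sharp/M\to0$.
The range known for the quotient gives a range for $M$ which is larger by one.
\end{proof}

\begin{corollary}\label{invariants}
Let $A$ be a smooth $G$-module and let $N$ be $(n-2)$-connected, $n\ge2$. Then $\kappa$ identifies the stalks of $\cH^q(N,A)$ with those of $\cH^q_s(N,A)$ for $q<n$. It also identifies $\rH^0_\sh(H,\cH^n(N,A))$ with $\rH^n_s(N,A)^{[G]}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{compare} to $N$. This gives the first claim, and shows that $\kappa^n$ is bijective for $\xi=*$ and injective for all $\xi$. The chain maps defining $\kappa$ commute with the action of $G_\xi$. An element of $\cH^n(N,A)_*$ is invariant if and only if it is fixed by every $g\in G$ and by the germ of $\mathrm{id}_G$ at $1$. Under $\kappa^n$ these two conditions become smooth invariance.
\end{proof}

\begin{remark}\label{circle}
The main theorem of \cite{FW}, recalled in \cite[Section I]{WW}, would imply that $\rH^3_s(\T,\R)=0$ for $\T=\R/\Z$. This is not the case. Let $b:\T\to(-\frac12,\frac12]$ be the obvious section and $\phi:\T\to\R$ a non-zero abstract homomorphism. The cocycle $db\cup\phi$ vanishes near the identity. Suppose it equals $d\beta$ with $\beta$ continuous near the identity. Then $z:=b\cup\phi-\beta$ is a cocycle, so $\lambda(x,y):=z(x,y)-z(y,x)$ is biadditive on $\T$. On $\R^2$ the function
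\[
x\phi(y)-y\phi(x)-\lambda(x,y)
\]
is biadditive and alternating. Near $0$ it equals $\beta(x,y)-\beta(y,x)$, so it is bilinear and hence zero. Putting $x=1$ gives $\phi=0$, a contradiction.
\end{remark}

\section{On extensions and their automorphisms}

Let \eqref{ext} be an arbitrary extension and $A$ an arbitrary smooth $G$-module. We shall decide which extensions of $N$ by $A$ can be prolonged to $G$. Fix a resolution $0\to A\to I^0\xrightarrow{\partial}I^1\xrightarrow{\partial}\cdots$ by standard sheaves, and put $Q:=I^0/A\subseteq I^1$.

For a $G$-sheaf $M$, let $\mathcal Z^1(N,M)(X)\subseteq M(X\times N)$ be the group of crossed homomorphisms in the second variable. Put $d_Nm(\nu):=\nu.m-m$. If $I$ is standard, then the complex $I(X\times N^\bullet)$ has the form $J(X\times N^{\bullet+1})$ in homogeneous coordinates, and it is contracted by inserting $1$. Hence
\begin{equation}\label{principal}
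d_N:I(X)\longrightarrow\mathcal Z^1(N,I)(X)\quad\text{is surjective.}
\end{equation}
If $M\subseteq I$, then $d_N$ therefore maps the preimage of $(I/M)^N$ onto $\mathcal Z^1(N,M)$, with kernel $I^N$. Consequently
\[
\cH^1(N,M)=\mathcal Z^1(N,M)/d_NM .
\]
In particular, $\cH^1:=\cH^1(N,A)$ is the sheaf of smooth families of crossed homomorphisms modulo smooth families of principal ones. The same statements hold with $G$ or $H$ in place of $N$.

The next proposition is an instance of a general fact about topoi \cite{Gi}. We include the proof because we need the explicit model.

\begin{proposition}\label{H2}
There is an isomorphism $\rH^2_\sh(G,A)\cong\Ext(G,A)$ which is compatible with restriction to $N$. The map $\kappa^2$ sends an extension to the class of its locally smooth cocycle.
\end{proposition}

\begin{proof}
We have $\rH^2_\sh(G,A)=\rH^1_\sh(G,Q)$. For a crossed homomorphism $c\in Q(G)$, consider the sheaf of groups
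\[
\wG_c:=\{(u,g)\in I^0\rtimes G:\ \partial u=c(g)\}.
\]
Since $c$ lifts locally to $I^0$, this sheaf is represented by a principal $A$-bundle over $G$. By the Yoneda lemma it is a Lie group extension. Cohomologous $c$ give conjugate subgroups, and sums correspond to Baer sums.

Conversely, let $\wG$ be an extension, and let $(\phi_\eta):A\to J$ correspond to $A\subseteq I^0$. For each $\eta$ choose $\rho_\eta:\wG_\eta\to B_\eta$ with $\rho_\eta(a\hat g)=\phi_\eta(a)+\rho_\eta(\hat g)$. This is possible since $A_\eta$ acts freely. The formula
\[
b_\eta(l,\hat g):=\rho_\eta(\hat l^{-1}\hat g)-\rho_\eta(\hat l^{-1})
\]
does not depend on the lift $\hat l$ of $l\in G_\eta$. It defines a crossed homomorphism $b\in I^0(\wG)$ which extends $A\subseteq I^0$. So $\wG$ embeds in $I^0\rtimes G$, with image $\wG_c$ for $c=\partial b$. Two such embeddings differ by a crossed homomorphism $G\to I^0$, which is principal by \eqref{principal}. Thus $[c]$ is determined by $\wG$.

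Compatibility with restriction is clear. Finally, if $\tilde c\in C^1_s(G,I^0)$ lifts $c$, then $d\tilde c$ is the cocycle of the section $g\mapsto(\tilde c(g),g)$. Since $\kappa$ commutes with connecting maps, the last claim follows.
\end{proof}

Let $\wN$ be an extension of $N$ by $A$. We write $\Gamma$ for the sheaf of groups whose sections are the pairs $(\varphi,g)$ of the following kind: $g$ is a smooth map into $G$, and $\varphi$ is a smooth family of automorphisms of $\wN$ which acts as $g$ on $A$ and induces conjugation by $g$ on $N$. Conjugation defines a homomorphism $\alpha:\wN\to\Gamma$. We call $\wN$ \emph{smoothly invariant} if $\Gamma\to G$ has smooth sections near every point, and we denote the set of these classes by $\Ext(N,A)^{[G]}$.

\begin{proposition}\label{aut}
\begin{itemize}
\item[(a)] $\Ext(N,A)^{[G]}=\rH^0_\sh(H,\cH^2(N,A))$.
\item[(b)] For smoothly invariant $\wN$ there is an exact sequence of sheaves of groups
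\begin{equation}\label{out}
1\longrightarrow\cH^1\longrightarrow\Gamma/\alpha(\wN)\longrightarrow H\longrightarrow1 .
\end{equation}
It splits if and only if the differential $d_2$ of \eqref{groth} vanishes on $[\wN]$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Write $\wN=\wN_c\subseteq I^0\rtimes N$, and let $\mathcal N$ be its normalizer in $I^0\rtimes G$. The formula
\[
(u,g)(w,\nu)(u,g)^{-1}=(u+g.w-(g\nu g^{-1}).u,\ g\nu g^{-1})
\]
shows that $(u,g)\in\mathcal N$ if and only if $g.c-c=d_N\partial u$. Hence $\mathcal N\to G$ is an epimorphism if and only if $[c]$ is invariant in $\cH^1(N,Q)=\cH^2(N,A)$.

Conjugation gives a homomorphism $\mathcal N\to\Gamma$ with kernel $(I^0)^N$. It is surjective. Indeed, let $(\varphi,g)$ be a section of $\Gamma$. Then $\varphi$ and conjugation by $(0,g)$ are two families of embeddings $\wN\to I^0\rtimes N$ which agree on $A$ and on the quotient $N$. They differ by a family of crossed homomorphisms $N\to I^0$, which is principal by \eqref{principal}. So $\varphi$ is conjugation by some $(u,g)$. This proves (a).

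(b) Put $K^q:=(I^q)^N$. By \eqref{principal} we have $c=d_Nv$ with $v\in I^1_*$. Then $z:=\partial v\in K^2_*$ represents $\pm[\wN]$. Up to sign, $d_2$ is the composite of the connecting maps of the two sequences
\begin{gather*}
0\to\partial K^1\to\ker(\partial|_{K^2})\to\cH^2(N,A)\to0,\\
0\to\cH^1\to K^1/\partial K^0\to\partial K^1\to0 .
\end{gather*}
So $d_2[\wN]=0$ if and only if the crossed homomorphism $h\mapsto h.z-z$ lifts to $K^1/\partial K^0$. This means that the extension
\[
E:=\{(w,h)\in(K^1/\partial K^0)\rtimes H:\ \partial w=h.z-z\}
\]
of $H$ by $\cH^1$ splits. It remains to identify $E$ with $\Gamma/\alpha(\wN)$.

For $(u,g)\in I^0\rtimes G$ put $w:=g.v-v-\partial u$. Then $d_Nw=g.c-c-d_N\partial u$, so $w\in K^1$ exactly when $(u,g)\in\mathcal N$. Hence $(u,g)\mapsto(w,\pi(g))$ is a homomorphism $\mathcal N\to E$. It is an epimorphism: if $w\in K^1$ and $\partial w=g.z-z$, then $g.v-v-w$ is locally of the form $\partial u$. Its kernel consists of the pairs $(u,\nu)$ with $\nu\in N$ and $c(\nu)-\partial u\in\partial K^0$, and so it equals $K^0\cdot\wN_c$. Therefore $E\cong\mathcal N/(K^0\cdot\wN_c)=\Gamma/\alpha(\wN)$.
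\end{proof}

\begin{theorem}\label{prolong}
For every extension \eqref{ext} and every smooth $G$-module $A$ there are homomorphisms
\begin{gather*}
\omega:\Ext(N,A)^{[G]}\to\rH^2_\sh(H,\cH^1),\qquad
\beta:\rH^1_\sh(H,\cH^1)\to\rH^3_\sh(H,A^N),\\
\tau:\ker\omega\to\rH^3_\sh(H,A^N)/\im\beta
\end{gather*}
with the following properties.
\begin{itemize}
\item[(a)] An extension $\wN$ of $N$ by $A$ is the restriction of a Lie group extension of $G$ by $A$ if and only if it is smoothly invariant, $\omega[\wN]=0$ and $\tau[\wN]=0$.
\item[(b)] We have $\omega[\wN]=0$ if and only if \eqref{out} splits.
\item[(c)] If $\wN$ has a prolongation, then the classes of its prolongations form a torsor under a group $P$ which fits into an exact sequence
\[
\rH^0_\sh(H,\cH^1)\to\rH^2_\sh(H,A^N)\to P\to\ker\beta\to0 .
\]
\item[(d)] If $H$ is connected, all of this holds with $\rH_s$ in place of $\rH_\sh$. If $N$ is connected, then $\Ext(N,A)^{[G]}=\rH^2_s(N,A)^{[G]}$.
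\end{itemize}
\end{theorem}

\begin{proof}
In \eqref{groth}, let $\omega$ and $\beta$ be the differentials $d_2$ starting in bidegrees $(0,2)$ and $(1,1)$. Let $\tau$ be the differential $d_3$ starting in bidegree $(0,2)$. By Propositions \ref{H2} and \ref{aut}(a), the edge map in degree two is the restriction $\Ext(G,A)\to\Ext(N,A)^{[G]}$. Its image is $\ker\tau$, which gives (a). Its kernel $P$ is an extension of $E_\infty^{1,1}=\ker\beta$ by $E_\infty^{2,0}$, which gives (c). Part (b) is Proposition \ref{aut}(b).

Let $H$ be connected and apply Theorem \ref{compare} with $k=0$ and $\xi=*$. For the sheaf $\cH^1$, the map $\kappa$ is bijective in degrees $\le1$ and injective in degree $2$. For the concrete sheaf $A^N$ it is bijective in degrees $\le2$ and injective in degree $3$. So composing $\omega,\beta,\tau$ with $\kappa$ changes neither their kernels nor the sequence in (c). The last statement follows from Corollary \ref{invariants}.
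\end{proof}

\section{The transgression map in arbitrary degree}

We keep the extension \eqref{ext} and the smooth $G$-module $A$, and now work with locally smooth cochains directly. Inflation embeds $C_s(H,A^N)$ in $C_s(G,A)$, and we denote the quotient complex by $\mathcal R$.

\begin{proposition}\label{ss}
There is a first quadrant spectral sequence $E^{p,q}_r\Rightarrow\rH^{p+q}_s(G,A)$ with $E_2^{p,0}=\rH^p_s(H,A^N)$ and $E_2^{0,q}\subseteq\rH^q_s(N,A)$. Its edge maps are inflation and restriction. For each $q$ there is a long exact sequence
\begin{multline}\label{E2}
\cdots\to\rH^p_0(H,\rH^q(N_d,A))\to E_2^{p,q}\to\rH^p_g(H,\cH^q_s(N,A))\\
\to\rH^{p+1}_0(H,\rH^q(N_d,A))\to\cdots .
\end{multline}
Here the third group is the cohomology of the complex $\cH^q_s(N,A)_{(H^\bullet,1)}$, in which $h\in H$ acts by conjugation with $\sigma(h)$. Deleting the bottom row of the second page gives the second page of a spectral sequence converging to the cohomology of $\mathcal R$.
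\end{proposition}

\begin{proof}
Let $D^{p,q}$ be the group of $G$-equivariant maps $F:H^{p+1}\times G^{q+1}\to A$ that are smooth near $(1,\dots,1)$. This is a double complex, with differentials $d'$ and $d''$ given by omitting variables in $H$ and in $G$.

Inserting $\pi(g_0)$ as the first variable contracts the augmented rows $C^q_s(G,A)\to D^{\bullet,q}$. So $C_s(G,A)\to\Tot D$ is a quasi-isomorphism. The cup product formula
\[
\mu F(g_0,\dots,g_{p+q}):=F(\pi g_0,\dots,\pi g_p;\,g_p,\dots,g_{p+q})
\]
defines a chain map which is left inverse to it. The kernel of $d''$ on $D^{\bullet,0}$ is $C_s(H,A^N)$, and on this kernel $\mu$ is inflation. Hence $\mu$ also induces a quasi-isomorphism $\Tot D/C_s(H,A^N)\to\mathcal R$. Filtering by $p$ gives both spectral sequences and identifies the bottom row. The other edge map is restriction, by naturality with respect to the inclusion of the extension $1\to N\to N\to1\to1$.

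We now compute the columns. Setting $h_0=1$ identifies $D^{p,q}$ with the group of $N$-equivariant maps $H^p\times G^{q+1}\to A$ that are smooth near the identity; the inverse is formed with $\sigma(h_0)$. The map $r(g):=g\,\sigma(\pi g)^{-1}$ is an $N$-equivariant retraction $G\to N$ which is smooth near $1$. By the prism operator for $r$ and $\mathrm{id}_G$, restriction to $H^p\times N^{q+1}$ is a homotopy equivalence on each column. In particular, $E_1^{0,q}=\rH^q_s(N,A)$.

Let $D_0\subseteq D$ consist of the maps that vanish, for all values of the $G$-variables, whenever all $h_0^{-1}h_i$ lie in some identity neighbourhood. Then
\[
D_0^{p,q}=C_0^p(H,\Map_N(G^{q+1},A)),
\]
with vertical cohomology $C^p_0(H,\rH^q(N_d,A))$. The prism operator preserves $D_0$, so the $p$-th column of $D/D_0$ is equivalent to $C_s(N,A)_{(H^p,1)}$. A cocycle of the latter complex is defined over a neighbourhood of $1\in H^p$, and extending it by zero gives a cocycle over $H^p$. We obtain a short exact sequence of complexes
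\[
0\to C^\bullet_0(H,\rH^q(N_d,A))\to E_1^{\bullet,q}\to\cH^q_s(N,A)_{(H^\bullet,1)}\to0 ,
\]
and hence \eqref{E2}.

On the right-hand complex, all faces but the zeroth are the usual ones. The zeroth face multiplies the variables $\nu\in N$ by $\sigma(h_1)^{-1}$ and applies $\sigma(h_1)$ to the value. For $h_1$ near $1$, the prism operator for $\nu\mapsto\sigma(h_1)^{-1}\nu$ and $\nu\mapsto\sigma(h_1)^{-1}\nu\sigma(h_1)$ preserves local smoothness. So on cohomology this face is given by conjugation with $\sigma(h_1)$.
\end{proof}

From now on cochains are normalized. A class in $\rH^n_s(N,A)$ is \emph{transgressive} if it equals $[F|_N]$ for some $F\in C^n_s(G,A)$ with $dF=\pi^*\chi$, where $\chi\in C_s^{n+1}(H,A^N)$. These classes form the image $T^n(N,A)$ of $\rH^n(\mathcal R)$ under restriction.

\begin{theorem}\label{main}
Let $n\ge2$. Suppose that $H$ is $(n-2)$-connected and that $\cH^q_s(N,A)=0$ for $0<q<n$. Then inflation $\rH^i_s(H,A^N)\to\rH^i_s(G,A)$ is bijective for $i<n$, the rule $\tau[F|_N]:=[\chi]$ is well defined, and the sequence
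\begin{multline*}
0\to\rH^n_s(H,A^N)\to\rH^n_s(G,A)\to T^n(N,A)\\
\xrightarrow{\ \tau\ }\rH^{n+1}_s(H,A^N)\to\rH^{n+1}_s(G,A)
\end{multline*}
is exact. The middle term has the following descriptions.
\begin{itemize}
\item[(a)] For arbitrary $N$ it is the kernel of a homomorphism
\[
E_2^{0,n}\longrightarrow\Hom\bigl(\pi_{n-1}(H),\rH^1(N_d,A)^H\bigr).
\]
\item[(b)] If $N$ is $(n-2)$-connected, then $T^n(N,A)=\rH^n_s(N,A)^{[G]}$.
\end{itemize}
\end{theorem}

\begin{proof}
For $0<q<n$, the sequence \eqref{E2} gives $E_2^{p,q}=\rH^p_0(H,\rH^q(N_d,A))$. By Lemma \ref{vanest}(b), this vanishes for $p\le n-1$. The same lemma and the Hurewicz theorem give
\[
E_2^{n,1}=\Hom(\pi_{n-1}(H),\rH^1(N_d,A)^H).
\]
In the spectral sequence for $\mathcal R$, the only possibly non-zero term of total degree $\le n$ is therefore $E_2^{0,n}$. The only possibly non-zero differential leaving it is $d_n:E_2^{0,n}\to E_2^{n,1}$. So $\rH^i(\mathcal R)=0$ for $i<n$, and restriction maps $\rH^n(\mathcal R)$ isomorphically onto $\ker d_n$. The long exact sequence of $\mathcal R$ now yields everything except (b).

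Let $N$ be $(n-2)$-connected, so that $G$ is connected. Suppose first that $f=F|_N$ and $dF=\pi^*\chi$. Let $\theta(g)$ be the result of applying to $F$ the prism operator for the maps $\nu\mapsto\nu$ and $\nu\mapsto\nu g$ from $N$ to $G$. This operator annihilates $\pi^*\chi$, because $\chi$ is normalized. Hence $g.f-f=d\theta(g)$, and $\theta$ is smooth near the identity. In particular $[f]$ is fixed by all $g$ near $1$, and therefore by all of $G$. After redefining $\theta(g)$ for $g$ outside an identity neighbourhood, we see that $[f]$ is smoothly invariant.

Conversely, let $[f]$ be smoothly invariant. By Corollary \ref{invariants}, $[f]=\kappa(z)$ for an $H$-invariant element $z\in\cH^n(N,A)_*$, and $\cH^q(N,A)=0$ for $0<q<n$. Let $A\to I^\bullet$ be a standard resolution and put $K^\bullet:=(I^\bullet)^N$. The complex $K^\bullet/A^N$ of $H$-sheaves is exact in degrees below $n$, and its $n$-th cohomology is $\cH^n(N,A)$. Since $C^p_s(H,-)$ is exact, it follows that
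\begin{equation}\label{hyper}
\rH^n\bigl(\Tot C_s(H,K^\bullet/A^N)\bigr)\cong\rH^0_s(H,\cH^n(N,A)).
\end{equation}
So there is $y\in\Tot^nC_s(H,K^\bullet)$ such that $\chi:=dy$ lies in $C^{n+1}_s(H,A^N)$ and the component $y^0\in K^n_*$ of $y$ represents $z$.

The inflated cochain $\pi^*y$ is a cocycle in the acyclic complex $\Tot C_s(G,I^\bullet)/C_s(G,A)$. Thus $\pi^*y=F+dy'$ with $F\in C^n_s(G,A)$, and then $dF=\pi^*\chi$. The restriction of $\pi^*y$ to $N$ is $y^0$. Hence $F|_N$ and $y^0$ are cohomologous in $\Tot C_s(N,I^\bullet)$. By the definition of $\kappa$ this means that $[F|_N]=\kappa(z)=[f]$.
\end{proof}

\begin{remark}
The construction of $F$ from $z$ does not use the hypothesis on $H$. So for $(n-2)$-connected $N$ and arbitrary $H$, the isomorphism \eqref{hyper} still defines a homomorphism $\rH^n_s(N,A)^{[G]}\to\rH^{n+1}_s(H,A^N)$, and every class in its kernel extends to $G$.

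Moreover, this section uses only that $A$ is a concrete $G$-sheaf. It therefore applies to the module $C^\infty(G,\T)$ of \cite[Section 5]{MW}, even when this module carries no Lie group structure.
\end{remark}

\begin{remark}
For $n=2$, under the assumptions of Theorem \ref{main}(b) and with $A^N$ split, $\tau$ is the map of \cite{MW}. That map assigns to $\wN=A\times_fN$ the class of the crossed module $\alpha:\wN\to\Gamma$, defined as follows \cite[Section III]{Ne07}. Choose a normalized locally smooth lift $\tilde\sigma:H\to\Gamma$ of $\sigma$, and $w\in C^2_s(H,\wN)$ with $\tilde\sigma(x)\tilde\sigma(y)=\alpha(w(x,y))\tilde\sigma(xy)$. The class is represented by the cocycle $\chi$ with
\[
\tilde\sigma(x)(w(y,z))\,w(x,yz)=\chi(x,y,z)\,w(x,y)\,w(xy,z).
\]
So $\chi$ is the associator of the product
\[
(m,x)(m',y):=(m\,\tilde\sigma(x)(m')\,w(x,y),\,xy)
\]
on $\wN\times H$. Identify this set with $A\times G$ by $((a,\nu),x)\mapsto(a,\nu\sigma(x))$. The product becomes $(a,g)(a',g')=(a+g.a'+F(g,g'),gg')$ with $F\in C^2_s(G,A)$ and $F|_N=f$. Its associator is $dF$, whence $dF=\pi^*\chi$.
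\end{remark}

\section{More on the hypotheses}

\subsection{The connectivity of the base}
We show that Theorem \ref{main} fails for every $H$ which it does not cover. For this we need a contractible Lie group with an abstract homomorphism onto $\Z$.

Let $R$ be the algebra of real rational functions without poles in $[0,1]$, with the supremum norm over $[0,1]$. Its unit group is open and inversion is continuous, so the unit group is a Lie group \cite{Gl}. The open subgroup $R_+$ of functions that are positive on $[0,1]$ is convex, hence contractible. The degree is a surjective homomorphism $\deg:R_+\to\Z$.

\begin{theorem}\label{sharp}
For a Lie group $H$ and $n\ge2$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $H$ is $(n-2)$-connected.
\item[(b)] For every extension \eqref{ext} with contractible $N$, and every smooth $G$-module $A$ with $\cH^q_s(N,A)=0$ for all $q>0$, inflation $\rH^i_s(H,A^N)\to\rH^i_s(G,A)$ is bijective for all $i\le n$.
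\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (a) implies (b). Suppose that (a) fails, and let $k\le n-2$ be minimal with $A:=\widetilde\rH_k(H)\ne0$. The identity component of $H$ acts trivially on $A$, so $A$ is a smooth $H$-module in the discrete topology. Put $N:=R_+$ and $G:=H\times N$, with $N$ acting trivially on $A$.

Smooth germs with values in $A$ are constant, so $C_g(N,A)_\xi$ has no higher cohomology. Since $N$ is contractible, \eqref{three} and Lemma \ref{vanest}(b) give $\cH^q_s(N,A)=0$ for all $q>0$. By \eqref{E2} and Lemma \ref{vanest}(b), we have $E_2^{p,q}=0$ for $q>0$ and $p\le k$, and
\[
E_2^{k+1,1}=\Hom_{H_d}\bigl(A,\Hom(N_d,A)\bigr).
\]
This group contains the non-zero element $a\mapsto\deg(\cdot)\,a$. No differential hits it, since all possible sources vanish. No differential leaves it either, because the extension splits and inflation is therefore injective. Hence $E_\infty^{k+1,1}\neq0$, and inflation is not surjective in degree $k+2\le n$.
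\end{proof}

Suppose that $H$ is weakly contractible. Then $\rH_0^\bullet(H,-)=0$, so $\rH^\bullet_s(H,-)=\rH^\bullet_g(H,-)$ and Proposition \ref{ss} takes the classical form \eqref{naive}. For any other $H$, the example in the proof shows that there is no spectral sequence \eqref{naive} with inflation as an edge map. This holds however one interprets its coefficients, since these vanish for $q>0$ even in families.

\begin{remark}
Every $k\ge0$ occurs in the proof. Choose an odd prime $p$ with $m:=2p-1-k\ge4$. Let $H$ be the Banach--Lie group of based continuous maps from $S^m\cup_pe^{m+1}$ to $SU(2)$. By Serre \cite{Se}, the groups $\pi_j(S^3)$ are finite for $j>3$, and their first $p$-torsion is $\Z/p$ in degree $2p$. The cofibration sequence then shows that $H$ is $(k-1)$-connected and that $\pi_k(H)=\Z/p$.
\end{remark}

\subsection{Vanishing in families}\label{families}
In \cite[Proposition 4.5]{MW}, the group $Z^1_s(N,A)$ is identified with $A/A^N$, and smooth families of crossed homomorphisms are treated as smooth maps into $A/A^N$. This amounts to assuming $\cH^1=0$. The weaker condition $\rH^1_s(N,A)=0$ does not suffice.

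Let $A$ be the space of finitely supported real sequences with the supremum norm, and put $D:=\mathrm{diag}(1,\frac12,\frac13,\dots)$. Let $N=\R$ act by $e^{tD}$, and let $G:=A\times N$ with the first factor acting trivially. Then $A^N=0$. A crossed homomorphism $c$ on $N$ satisfies $(e^D-1)c(t)=(e^{tD}-1)c(1)$, and $e^D-1$ is bijective. So $\rH^1_s(N,A)=0$.

The coboundary of $b(v,t):=D^{-1}v$ is the smooth cocycle
\[
f((v,t),(v',t'))=\int_0^te^{sD}v'\,ds ,
\]
which vanishes on $N$. Any other primitive of $f$ differs from $b$ by a crossed homomorphism. On the first factor of $G$, such a map takes values in $A^N=0$. As $D^{-1}$ is unbounded, no primitive is locally smooth. Thus the trivial extension of $N$ has two inequivalent prolongations, although $\rH^2_s(H,A^N)=0$. The difference is accounted for by the term $\ker\beta$ in Theorem \ref{prolong}(c).

\subsection{The gerbes over a torus}
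Let $G=\R^d$ and $N=\Z^d$, and let $A=C^\infty(\R^d,S^1)$ with the translation action. Put $e(t):=\exp(2\pi it)$. For an alternating integral trilinear form $S$, consider the extension $\wN$ with cocycle $f(u,v)(x):=e(S(x,u,v))$. These are the gerbes of \cite[Section 7.1]{MW}, to which the theorems of that paper do not apply. We claim that $\wN$ is smoothly invariant, and that $\omega[\wN]\ne0$ whenever $S\ne0$.

Put $\theta_g(u)(x):=e(S(g,x,u))$. Then $d_N\theta_g=g.f/f$, so
\[
\psi_g(a,u):=((g.a)\,\theta_g(u),u)
\]
defines a smooth section of $\Gamma\to G$ with $\psi_0=\mathrm{id}$. For $w\in N$, conjugation by $(1,w)$ is given by the same formula with $e(2S(x,w,u))$ in place of $\theta_w(u)$. So the image of $\psi_w$ in $\Gamma/\alpha(\wN)$ is the class in $\cH^1_*$ of $c_w(u)(x):=e(3S(w,x,u))$.

For a crossed homomorphism $c(u)=e(\ell_u)$, the integer
\[
\mathrm{ch}(c)(u,v):=(u.\ell_v-\ell_v)-(v.\ell_u-\ell_u)
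\]
depends only on the class of $c$ and is locally constant in smooth families. We have $\mathrm{ch}(c_w)(u,v)=6S(w,u,v)$. If \eqref{out} has a splitting $s$, then $g\mapsto\psi_g\,s(\pi g)^{-1}$ is a section of $\cH^1$ over $\R^d$. It is trivial at $0$ and equals $[c_w]$ at $w$. Since $\R^d$ is connected, this forces $S=0$. The claim now follows from Theorem \ref{prolong}(b).

\appendix

\section{Cochains near the identity}

Here we prove Lemma \ref{vanest}. The comparison of small simplices in a group with its topology goes back to van Est \cite{vE}.

For an open identity neighbourhood $U$, call $T\subseteq G$ \emph{$U$-small} if $T^{-1}T\subseteq U$. Let $W^{p,q}_U$ be the set of tuples $(s;g_0,\dots,g_q)$ in which $s$ is a singular $p$-simplex and $\im(s)\cup\{g_0,\dots,g_q\}$ is $U$-small. We allow $p=-1$ (no simplex) or $q=-1$ (no points), but not both. Put
\[
Y_U^{p,q}:=\Map_G(W_U^{p,q},B),\qquad Y:=\colim_UY_U .
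\]
Total complexes are formed with $p,q\ge0$. Note that $Y^{-1,\bullet}=C_g(G,B^\sharp)$.

(a) For $p\ge0$, the augmented complex $Y_U^{p,\bullet}$ is contracted by inserting the first vertex of $s$ in front of $g_0$.

For $q\ge0$, the augmented complex $Y^{\bullet,q}$ is contracted by replacing $s$ by its cone with apex $g_0$. The cone is formed linearly in a fixed chart around $1$, translated to $g_0$. This is defined in the colimit. Indeed, given $U$, choose an open identity neighbourhood $U'$ which is $U$-small and convex in the chart. Then coning maps $W_{U'}^{p,q}$ into $W_U^{p+1,q}$.

It follows that both $C_g(G,B^\sharp)$ and $Y^{\bullet,-1}$ map quasi-isomorphically to $\Tot Y$. Now $Y_U^{\bullet,-1}=\Hom_{G_d}(S^U_\bullet,B)$, where $S^U_\bullet\subseteq S_\bullet(G)$ is spanned by the $U$-small simplices. By the theorem on small simplices this inclusion is a quasi-isomorphism. Both sides are non-negative complexes of free $\Z[G_d]$-modules, so it is an equivariant homotopy equivalence. This proves (a). It also shows that $\Tot Y_G\to\Tot Y$ is a quasi-isomorphism, where $Y_G$ is the double complex for $U=G$.

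(b) Let $P_\bullet$ be the homogeneous bar resolution of $\Z$ over $\Z[G_d]$. Then $\Tot Y_G=\Hom_{G_d}(S_\bullet(G)\otimes P_\bullet,B)$, and we have a commutative square
\[
\begin{array}{ccc}
\Hom_{G_d}(P_\bullet,B)&\longrightarrow&\Tot Y_G\\
\downarrow&&\downarrow\\
C_g(G,B^\sharp)&\longrightarrow&\Tot Y .
\end{array}
\]
The right and bottom arrows are quasi-isomorphisms. The left arrow is surjective with kernel $C_0(G,B)$. Hence $C_0(G,B)$ has the same cohomology as $\Hom_{G_d}(L_\bullet,B)$, where $L_\bullet$ is the mapping cone of $S_\bullet(G)\otimes P_\bullet\to P_\bullet$.

This cone is a non-negative complex of free $\Z[G_d]$-modules with $\rH_i(L_\bullet)=\widetilde\rH_{i-1}(G)$. If $G$ is $k$-connected, it is exact in degrees $\le k+1$, and hence split exact there. So $\Hom_{G_d}(L_\bullet,B)$ has no cohomology in these degrees, and its cohomology in degree $k+2$ is $\Hom_{G_d}(\widetilde\rH_{k+1}(G),B)$. \qed

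\end{document}
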